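\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\RG}{\mathsf{R}\Gamma}
\newcommand{\cyc}{\mathrm{cyc}}
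\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\bidual}{\bigcap\nolimits}
\newcommand{\exprod}{\bigwedge\nolimits}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The module of Euler systems by induction on Fitting ideals]
{On the module of Euler systems:\\ a proof by induction on Fitting ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Daoud: the Iwasawa-theoretic criterion
for an Euler system to be basic in the sense of Burns and Sano, and the theorem
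that all Euler systems for suitable twists of $\ZZ_p(1)$ over $\QQ$ are basic.
Both concern the integrality of the ratio of two Euler systems. For the second we
show, by induction on $i$, that this ratio multiplies the $i$-th Fitting ideal of
the second Iwasawa cohomology group into the Iwasawa algebra. The inductive step
adjoins one auxiliary prime and compares two determinants. Neither proof uses
Kolyvagin derivatives, Kolyvagin systems, a main conjecture or the
Ferrero--Washington theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Euler systems were introduced by Kolyvagin \cite{Ko}, following work of Thaine
\cite{Th}, in order to bound class groups and Selmer groups. Few of them are
known, and Coleman's conjecture on circular distributions suggested a reason: for
the multiplicative group over $\QQ$ there should be essentially only one. For a
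general $p$-adic representation, Burns and Sano \cite{BS} used determinants of
Galois cohomology to build a cyclic module of `basic' Euler systems, and asked
how often an Euler system belongs to it.

Daoud \cite{Da} proved two principal results on this question. The first
characterises basic systems, for a general representation and in any rank, by
divisibilities of characteristic ideals, provided that certain $\mu$-invariants
vanish. The second says that every Euler system is basic for suitable twists of
$\ZZ_p(1)$ over $\QQ$. Sakamoto \cite{Sa2} obtained a related result under
Greenberg's conjecture. Later, Bullach, Burns, Daoud and Seo \cite{BBDS}
developed the subject over $\ZZ$, and Burns, Daoud and Seo \cite{BDS} settled
Coleman's conjecture. Sakamoto and Kurihara \cite{SK} have now determined the
module of Euler systems for a wide class of representations.

All unconditional proofs of the second theorem that we know rest on Kolyvagin's
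derivative classes for products of many primes. Daoud combines his criterion with
the Ferrero--Washington theorem and with Greither's proof \cite{Gr} of the main
conjecture. Sakamoto and Kurihara use either Rubin's Euler system bound
\cite{Ru2} together with the vanishing of $\mu$, or else the theory of Kolyvagin
systems, in the spirit of Bullach and Burns \cite{BB}.

In this article we prove both theorems directly. An Euler system is a rational
multiple of a generating basic system, and it is basic exactly when the ratio $a$
is integral. The integrality of the Euler system itself says that
$a\cdot\Fitt^0(H^2)$ is integral, and the criterion follows from this in a few
lines. For twists of $\ZZ_p(1)$ we then prove the implication
\[
a\cdot\Fitt^i(H^2)\text{ is integral at all levels}
\ \Longrightarrow\
a\cdot\Fitt^{i+1}(H^2)\text{ is integral at all levels}.
\]
At a given level $\Fitt^i(H^2)$ is the unit ideal for large $i$, so $a$ is
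integral. The implication holds because adjoining a prime to the level adds one
row and one column to a presentation matrix of $H^2$, and Chebotarev's theorem
lets us prescribe them. This induction takes the place of both the Euler system
bound and the Ferrero--Washington theorem. Apart from the construction of basic
systems, we need only standard facts from Galois cohomology and class field
theory, and Iwasawa's theorem that the inverse limit of the $p$-class groups in a
$\ZZ_p$-extension is a torsion module. No result of \cite{Da} is used.

We have not found this induction in the literature, but its ingredients have
precedents. The ratio $a$ is implicit in \cite{Da} and explicit in \cite{SK}.
For the linear algebra of Lemma \ref{linear} see \cite[App.~B]{Sa1} and
\cite[Prop.~2.1]{SK}, and Lemma \ref{glue} is an elementary form of the
localisation argument of Burns and Greither \cite{BG}. Thus \S\ref{sec-iwasawa}
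shortens known arguments, and the new argument is in \S\ref{sec-proof}. Auxiliary
primes are chosen as by Thaine \cite{Th} and Rubin \cite{Ru1}. Kurihara
\cite{Ku} and Ohshita \cite{Oh} pass through successive minors of a relation
matrix, using derivative classes. The first-order variation of a matrix along a
tame extension is read as a Bockstein map by Xu \cite{Xu}, who builds on work of
Fan and Wan. There it controls the height one prime above $p$, and Rubin's bound
is used at the other primes.

\subsection{Notation and set-up}

\subsubsection{Arithmetic}
Let $p$ be an odd prime and $K$ a number field. By an \emph{order} we mean a
$\ZZ_p$-order in a finite product of finite extensions of $\QQ_p$. Let $\cR$ be a
Gorenstein order, and let $T$ be a finite free $\cR$-module with a continuous
action of $G_K$. Fix a finite set $S$ of places, containing those above $p\infty$,
outside which $T$ is unramified. For $v\notin S$ put
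\[
P_v(X)=\det(1-\Fr_v^{-1}X\mid T^*(1)),
\]
where $\Fr_v$ is the arithmetic Frobenius. This is the normalisation for which
basic systems and cyclotomic units are Euler systems. If $\cK/K$ is abelian, then
$\Omega(\cK/K)$ is the set of its finite subextensions. For
$E\in\Omega(\cK/K)$ we put $\cG_E=\Gal(E/K)$, and $S(E)$ is the union of $S$ with
the set of places ramified in $E$.

\subsubsection{Algebra}
For a module $M$ over a ring $A$ put $M^*=\Hom_A(M,A)$ and
$\bidual^r_AM=(\exprod^r_AM^*)^*$. Matrices act on column vectors. If $M$ is the
cokernel of a matrix with $d$ rows, then $\Fitt^i(M)$ is generated by the minors
of size $d-i$. It equals $A$ for $i\geq d$.

Let $\phi$ be a $d\times(d+r)$ matrix over $A$, and regard its rows as linear
forms on $A^{d+r}$. We write $U(\phi)$ for the submodule of $\exprod^rA^{d+r}$
killed by contraction with each row. Contracting $e_1\wedge\dots\wedge e_{d+r}$
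with all the rows gives an element $w(\phi)\in U(\phi)$. Up to sign, its
coordinates are the maximal minors of $\phi$.

\subsection{Statement of the main results}

\subsubsection{Admissible pairs and Euler systems}
As in \cite{Da}, the pair $(T,\cK)$ is always assumed to be \emph{admissible},
which means the following.
\begin{itemize}
\item The $\cR$-module $\bigoplus_{v\mid\infty}H^0(K_v,T^*(1))$ is free, of rank
$r\geq1$.
\item If $E\in\Omega(\cK/K)$, then $H^0(E,T)=0$ and $H^1(\cO_{E,S(E)},T)$ has no
$p$-torsion.
\item The extension $\cK/K$ is abelian and pro-$p$, and contains the $p$-parts of
the ray class fields of almost all primes. Moreover $\cK=\cK'K_\infty$, with
$\cK'/K$ unramified at $S$. Here $K_\infty/K$ is a $\ZZ_p$-extension which meets
the Hilbert class field in $K$, and no finite place splits completely in it.
\end{itemize}
An \emph{Euler system} is a family of elements
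$\eta_E\in\bidual^r_{\cR[\cG_E]}H^1(\cO_{E,S(E)},T)$, for $E\in\Omega(\cK/K)$,
such that
\[
\cores_{E'/E}(\eta_{E'})=\prod_{v\in S(E')\setminus S(E)}P_v(\Fr_v^{-1})\cdot\eta_E
\qquad(E\subseteq E')
\]
in $\QQ_p\otimes\exprod^rH^1(\cO_{E,S(E')},T)$. These families form an
$\cR[[\Gal(\cK/K)]]$-module $\ES_r(T,\cK)$. Its submodule $\ES^b(T,\cK)$ of basic
systems is recalled in \S\ref{sec-basic}.

\subsubsection{The results}
The following are Theorems 1.10 and 1.11 and Corollary 1.12 of \cite{Da}, whose
precise forms there are Theorems 3.14 and 4.4 and Corollary 4.6. The numbers in
parentheses point to our own precise statements.

\begin{theorem}[\ref{criterion}]\label{intro-criterion}
Assume the weak Leopoldt conjecture and the vanishing of the $\mu$-invariants of
the second Iwasawa cohomology groups. Then an Euler system $\eta$ is basic if and
only if, character by character, the characteristic ideals of these groups divide
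the indices of $\eta$. If those indices also have vanishing $\mu$-invariants,
then $\eta$ is a basis of $\ES^b(T,\cK)$ if and only if equality holds throughout.
\end{theorem}

\begin{theorem}[\ref{main}]\label{intro-main}
Let $\psi$ be a non-trivial even character of $G_\QQ$ of order prime to $p$, and
let $T=\ZZ_p[\im\psi](1)\otimes\psi^{-1}$. Suppose that no prime in $S$ splits
completely in the field cut out by $\psi$. Then, for $\cK$ as in
\S\ref{sec-setup}, every Euler system for $(T,\cK)$ is basic.
\end{theorem}

For minimal $S$ the hypothesis only says that $p$ does not split completely, as
is assumed in \cite{Da}. We do not need the further assumption made there that
$\psi$ is unramified at $p$. The condition on any additional primes of $S$ is not
stated in \cite{Da}, but the theorem is false without it (Remark \ref{necessary}).

\begin{corollary}[\ref{cyclotomic}]
For such $T$ and $\cK$, the module $\ES_1(T,\cK)$ is free of rank one over
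$\cR[[\Gal(\cK/\QQ)]]$, and the cyclotomic units form a basis.
\end{corollary}

To identify the basis we quote the Gras conjecture, a theorem of Mazur and Wiles,
at the point where \cite{Da} quotes the main conjecture. It is used nowhere else.

\section{Iwasawa theory of the ratio}\label{sec-iwasawa}

\subsection{Basic systems and maximal minors}\label{sec-basic}

\begin{lemma}\label{linear}
Let $\phi$ be a $d\times(d+r)$ matrix over a ring $A$.
\begin{enumerate}
\item If $A$ is a Gorenstein order, then $\bidual^r_A\ker\phi=U(\phi)$.
\item If $A$ is a finite product of principal ideal domains and $\coker\phi$ is
torsion, then $U(\phi)$ is free of rank one and
$A\,w(\phi)=\Fitt^0(\coker\phi)\,U(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\im\phi$ is $\ZZ_p$-free, $\Ext^1_A(\im\phi,A)=0$. Hence
$(A^{d+r})^*\to(\ker\phi)^*$ is surjective. The rows of $\phi$ span a submodule of
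finite index in its kernel, because $A[1/p]$ is semisimple. An alternating
$r$-form on $(\ker\phi)^*$ is therefore the same as an alternating $r$-form on
$(A^{d+r})^*$ that is killed by the rows.

(2) After changing bases, $\phi=(D\mid 0)$ with $D$ diagonal and $\det D$ a
non-zero-divisor. Then $u=e_{d+1}\wedge\dots\wedge e_{d+r}$ is a basis of
$U(\phi)$, and $w(\phi)=\pm\det(D)u$.
\end{proof}

For $F\in\Omega(\cK/K)$, Burns and Sano define a map from the inverse determinant
of $\RG(\cO_{F,S(F)},T)$ to $\bidual^rH^1(\cO_{F,S(F)},T)$. If the complex is
represented by a $d\times(d+r)$ matrix $\phi_F$ over $\cR[\cG_F]$, in degrees one
and two, then this map sends the standard basis to $\pm w(\phi_F)$. The
determinants form an inverse system with surjective transition maps. Its limit is
free of rank one over $\cR[[\Gal(\cK/K)]]$ and maps into $\ES_r(T,\cK)$, and
$\ES^b(T,\cK)$ is by definition the image \cite[Thm.~2.18 and App.~A]{BS}. Let
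$\beta$ be the image of a basis. All we use about $\beta$ is that it is an Euler
system with
\begin{equation}\label{basic}
\ES^b(T,\cK)=\cR[[\Gal(\cK/K)]]\,\beta,\qquad
\cR[\cG_F]\,\beta_F=\cR[\cG_F]\,w(\phi_F).
\end{equation}

\subsection{Iwasawa-theoretic set-up}
Let $\gamma$ be a topological generator of $\Gamma=\Gal(K_\infty/K)$, and put
$\Lambda=\ZZ_p[[\Gamma]]$. Admissibility gives
$\Gal(\cK/K)=\Gal(\cK'/K)\times\Gamma$. For $E\in\Omega(\cK'/K)$ let $E_k$ be the
$k$-th layer of $EK_\infty/E$, so that $S(E_k)=S(E)$. Put
\begin{gather*}
\Lambda_E=\cR[\cG_E][[\Gamma]],\qquad
Q_E=\operatorname{Frac}(\Lambda)\otimes_\Lambda\Lambda_E,\qquad
\TT_E=T\otimes_\cR\Lambda_E,\\
H_E=\varprojlim_kH^2(\cO_{E_k,S(E)},T),\qquad
U_E=\varprojlim_k\bidual^r_{\cR[\cG_{E_k}]}H^1(\cO_{E_k,S(E)},T).
\end{gather*}
Here $G_K$ acts on $\Lambda_E$ by the inverse of the tautological character. An
Euler system $\eta$ gives elements $\eta^\infty_E=(\eta_{E_k})_k$ of $U_E$. In
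this section we assume the \emph{weak Leopoldt conjecture}, that every $H_E$ is
$\Lambda$-torsion.

Index the simple factors of $\cR[\cG_E][1/p]$ by symbols $\chi$. Write $e_\chi$
for their idempotents and $\cO_\chi$ for their valuation rings, and put
$\Lambda_\chi=\cO_\chi[[\Gamma]]$ and $M^\chi=M\otimes_{\Lambda_E}\Lambda_\chi$.
Then
\[
\Lambda_E[1/p]=\prod_\chi\Lambda_\chi[1/p]
\]
is a product of principal ideal domains, and $Q_E$ is the product of their
fraction fields.

Call an ideal $I$ of $\Lambda_E$ \emph{large} if $I+p\Lambda_E$ contains a power of
$\gamma-1$. A product of large ideals is large. If a $\Lambda_E$-module $M$ is
finitely generated over $\ZZ_p$, then so is $\Lambda_E/\Ann(M)$, and hence
$\Ann(M)$ is large. So is $\Fitt^0(M)$, which contains a power of $\Ann(M)$.

\begin{lemma}\label{glue}
If $y\in\Lambda_E[1/p]$ and $Iy\subseteq\Lambda_E$ for a large ideal $I$, then
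$y\in\Lambda_E$.
\end{lemma}

\begin{proof}
Suppose not. After multiplying $y$ by a power of $p$, we may assume that
$py\in\Lambda_E\setminus p\Lambda_E$. The class of $py$ in $\Lambda_E/p$ is killed
by $I$, and so by a power of $\gamma-1$. This is impossible, since $\Lambda_E/p$
is a power series ring in $\gamma-1$.
\end{proof}

\subsection{The ratio of an Euler system}

\begin{proposition}\label{ratio}
Let $\eta\in\ES_r(T,\cK)$. For each $E\in\Omega(\cK'/K)$ there is a unique
$a_E\in Q_E$ with $\eta_E^\infty=a_E\beta_E^\infty$. These elements have the
following properties.
\begin{enumerate}
\item $a_E\Fitt^0(H_E)\subseteq\Lambda_E$.
\item $\Fitt^0(U_E/\Lambda_E\eta_E^\infty)[1/p]=a_E\Fitt^0(H_E)[1/p]$.
\item If $E\subseteq E'$, then the projection $\pi\colon Q_{E'}\to Q_E$ sends
$a_{E'}$ to $a_E$.
\item The system $\eta$ is basic if and only if $a_E\in\Lambda_E$ for all $E$. It
is a basis of $\ES^b(T,\cK)$ if and only if $a_E\in\Lambda_E^\times$ for all $E$.
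\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{complexes}, the complex $\RG(\cO_{K,S(E)},\TT_E)$ is
represented by a $d\times(d+r)$ matrix $\phi$ over $\Lambda_E$, whose reductions
represent the complexes $\RG(\cO_{E_k,S(E)},T)$. Passing to the limit gives
$H_E=\coker\phi$ and, by Lemma \ref{linear}(1), $U_E=U(\phi)$. The submodules
$\Lambda_E\beta_E^\infty$ and $\Lambda_Ew(\phi)$ are compact and have the same
image at each layer by \eqref{basic}, so they are equal.

Lemma \ref{linear}(2) over $\Lambda_E[1/p]$ now gives the existence and uniqueness
of $a_E$, as well as (2). The coordinates of $\beta_E^\infty$ generate
$\Fitt^0(H_E)$ and those of $\eta_E^\infty$ lie in $\Lambda_E$. This gives (1).

For (3), choose $0\neq\lambda\in\Lambda$ with $\lambda a_{E'}\in\Lambda_{E'}$, and
corestrict the equality $\lambda\eta^\infty_{E'}=(\lambda a_{E'})\beta^\infty_{E'}$
layer by layer. Since $\eta$ and $\beta$ satisfy the same relations, we obtain
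\[
\lambda P\eta_E^\infty=\pi(\lambda a_{E'})P\beta_E^\infty,\qquad
P=\prod_{v\in S(E')\setminus S(E)}P_v(\Fr_v^{-1}).
\]
We have $P_v(0)=1$, and $\Fr_v$ has infinite order in $\Gamma$. Every component of
$P$ is therefore non-zero, and we may cancel $\lambda P$.

For (4), note that each $F\in\Omega(\cK/K)$ lies in a layer $E_k$ with
$E=FK_\infty\cap\cK'$, and that $S(F)=S(E)$. Thus $\eta_F=\cores(\eta_{E_k})$, and
an Euler system is determined by the elements $\eta_E^\infty$. If all $a_E$ are
integral, then by (3) they define an element
$a\in\varprojlim\Lambda_E=\cR[[\Gal(\cK/K)]]$, and $\eta=a\beta$. The converse and
the statement about bases follow from the uniqueness of $a_E$.
\end{proof}

\subsection{The proof of Theorem \ref{intro-criterion}}
A finitely generated $\Lambda$-module is torsion with vanishing $\mu$-invariant
exactly when it is finitely generated over $\ZZ_p$. We state the hypotheses in
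that form.

\begin{theorem}\label{criterion}
Let $\eta\in\ES_r(T,\cK)$ and put $V_E=U_E/\Lambda_E\eta_E^\infty$. Suppose that
$H_E$ is finitely generated over $\ZZ_p$ for all $E\in\Omega(\cK'/K)$. The
following conditions are equivalent.
\begin{enumerate}
\item The system $\eta$ is basic.
\item $\Fitt^0(V_E)_\fp\subseteq\Fitt^0(H_E)_\fp$ for all $E$ and all height one
primes $\fp\not\ni p$ of $\Lambda_E$ such that $\eta_E^\infty\neq0$ in $(U_E)_\fp$.
\item $\ch_{\Lambda_\chi}(H_E^\chi)$ divides $\ch_{\Lambda_\chi}(V_E^\chi)$ for all
$E$ and $\chi$ such that $e_\chi\eta_E^\infty\neq0$.
\end{enumerate}
Suppose that every $V_E$ is also finitely generated over $\ZZ_p$. Then $\eta$ is a
basis of $\ES^b(T,\cK)$ if and only if equality always holds in (2), and if and
only if it always holds in (3).
\end{theorem}

\begin{proof}
The primes in (2) correspond to maximal ideals of $\Lambda_E[1/p]$. The cases
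omitted from (2) and (3) are those in which the relevant component of $a_E$ is
zero. By Proposition \ref{ratio}(2), condition (2) therefore says that
$a_E\in\Lambda_E[1/p]$ for all $E$. Condition (3) says the same. Indeed,
$\ch(H_E^\chi)$ is prime to $p$, so the divisibility may be tested over
$\Lambda_\chi[1/p]$, where characteristic and Fitting ideals agree. Since
$\Fitt^0(H_E)$ is large, Proposition \ref{ratio}(1) and Lemma \ref{glue} show that
$a_E\in\Lambda_E[1/p]$ if and only if $a_E\in\Lambda_E$. Now apply Proposition
\ref{ratio}(4).

Under the further hypothesis, $a_E$ is invertible in $Q_E$ and $\ch(V_E^\chi)$ is
prime to $p$. Equality in (2), or in (3), then says that
$a_E\in\Lambda_E[1/p]^\times$. The ideal $\Ann(V_E)$ is large and multiplies
$\beta_E^\infty$ into $\Lambda_E\eta_E^\infty$, so
$\Ann(V_E)a_E^{-1}\subseteq\Lambda_E$. Lemma \ref{glue} thus applies to both $a_E$
and $a_E^{-1}$, and the condition becomes $a_E\in\Lambda_E^\times$.
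\end{proof}

\begin{remark}
In \cite{Da} the role of $\cO_\chi$ is played by the image of $\cR[\cG_E]$ in it,
which is treated there as a regular ring. When that image is regular it equals
$\cO_\chi$.
\end{remark}

\section{The multiplicative group}

\subsection{The set-up}\label{sec-setup}
Let $K=\QQ$, and let $\psi\colon G_\QQ\to\overline{\QQ}_p^\times$ be a non-trivial
even character of finite order prime to $p$. Let $L$ be the field that it cuts
out, and put $\cR=\ZZ_p[\im\psi]$ and $T=\cR(1)\otimes\psi^{-1}$. For a
$\Gal(L/\QQ)$-module $M$ we write $M^\psi=M\otimes_{\ZZ[\Gal(L/\QQ)],\psi}\cR$.
Until \S\ref{sec-cyc} we assume that
\begin{equation}\label{nonsplit}
\text{no prime number in $S$ splits completely in $L$.}
\end{equation}

Fix a finite set $S'\supseteq S$. Let $\cK'$ be the maximal abelian pro-$p$
extension of $\QQ$ unramified at $S'$, and let $\cK$ be its compositum with the
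cyclotomic $\ZZ_p$-extension. (The case considered in \cite{Da} is $S'=S$.) The
field $\cK$ is real and complex conjugation acts on $T$ as $-1$, so $(T,\cK)$ is
admissible with $r=1$.

Let $\cN$ be the set of square-free products of primes $\ell\notin S'$ with
$\ell\equiv1\pmod p$. For $n\in\cN$ let $\QQ(n)$ be the maximal $p$-extension of
$\QQ$ in $\QQ(\mu_n)$. Its Galois group is $G_n=\prod_{\ell\mid n}G_\ell$, and we
fix a generator $\sigma_\ell$ of each $G_\ell$. These fields are cofinal in
$\Omega(\cK'/\QQ)$. We shorten the subscript $\QQ(n)$ to $n$, and write $X_n$ for
the complement in $\Spec\ZZ$ of the primes that lie in $S$ or divide $n$. A
\emph{matrix of level $n$} is a $d\times(d+1)$ matrix over the local ring
$\Lambda_n$ that represents $\RG(X_n,\TT_n)$ in degrees one and two. Its cokernel
is $H_n$, and we put $\cF_n^i=\Fitt^i(H_n)$.

For $q\mid n$ let $D_q\subseteq G_n\times\Gamma$ be the decomposition group, and
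define an ideal of $\Lambda_n$ by
\[
\fa_n=\prod_{q\mid n}(\sigma-1:\sigma\in D_q).
\]
It is large, since each $D_q$ is open, and it contains
$\prod_{q\mid n}(\sigma_q-1)$.

Given $n\in\cN$ and $k\geq1$, put
\[
J=(p^k,\gamma^{p^k}-1)\subseteq\Lambda_n,\qquad A=\Lambda_n/J,\qquad
W=\TT_n/J\TT_n,\qquad F=L\cdot\QQ(n)_k.
\]
The ring $A$ is the group ring of a finite abelian $p$-group over $\cR/p^k$, so it
is local and self-injective. The module $W$ is free of rank one over $A$, and
$G_{F(\mu_p)}$ acts trivially on it. For a finite set
$\Sigma\supseteq S(\QQ(n))$, Shapiro's lemma, Kummer theory and the description of
the Brauer group give an exact sequence
\begin{equation}\label{kummer}
0\to(\Cl(\cO_{F,\Sigma})/p^k)^\psi\to H^2(\cO_{\QQ,\Sigma},W)
\to\Bigl(\bigoplus_{w}\ZZ/p^k\Bigr)^\psi,
\end{equation}
natural in $\Sigma$, where $w$ runs over the finite places of $F$ above $\Sigma$.
Take $\Sigma=S(\QQ(n))$ and call the first term $\cC$. By \eqref{nonsplit} the
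places above $S$ contribute nothing to the last term, and $D_q$ acts trivially on
the contribution of $q\mid n$. Hence
\begin{equation}\label{classgroup}
\fa_n\cdot H^2(X_n,W)\subseteq\cC.
\end{equation}
The limit of the groups $\cC$ over $k$ is $\Lambda$-torsion by Iwasawa \cite{Iw}.
So $H_n$ is $\Lambda$-torsion. The same argument applies to any
$E\in\Omega(\cK'/\QQ)$, and thus Proposition \ref{ratio} is available.

\subsection{An interlude on auxiliary primes}
For a prime $\ell$ with $n\ell\in\cN$, put $x=\sigma_\ell-1$. The projection
$\pi\colon\Lambda_{n\ell}=\Lambda_n[G_\ell]\to\Lambda_n$ has kernel $(x)$. Write
$P_\ell=1-\psi(\Fr_\ell)^{-1}\Fr_\ell^{-1}\in\Lambda_n$ for the Euler factor.

\begin{lemma}\label{border}
Let $\phi$ be a matrix of level $n$. There is a matrix of level $n\ell$, with one
more row and one more column, of the form
\begin{equation}\label{Phi}
\Phi=\begin{pmatrix}\tilde\phi&\tilde c\\ x\tilde b&\varepsilon\end{pmatrix},
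\qquad\pi(\tilde\phi)=\phi,\qquad\pi(\varepsilon)\in\Lambda_n^\times P_\ell,
\end{equation}
such that the inclusion of the block $\phi$ in $\pi(\Phi)$ represents the natural
map $\RG(X_n,\TT_n)\to\RG(X_{n\ell},\TT_n)$. Moreover
$\pi(\cF^i_{n\ell})\subseteq\cF^i_n$ for all $i$.
\end{lemma}

\begin{proof}
By Proposition \ref{complexes}(3), the complex $\RG(X_{n\ell},\TT_n)$ is the cone
of a morphism from $[\Lambda_n\xrightarrow{P_\ell}\Lambda_n]$, placed in degrees
two and three, to $\RG(X_n,\TT_n)$. It is therefore represented by a matrix
$\left(\begin{smallmatrix}\phi&*\\0&P_\ell\end{smallmatrix}\right)$.

Let $\Phi_0$ be a matrix of level $n\ell$ with entries in the maximal ideal. By
Proposition \ref{complexes}(1), $\pi(\Phi_0)$ is a minimal representative of the
same complex. The block matrix is thus obtained from $\pi(\Phi_0)$ by adding an
identity block and changing bases. Both operations lift along the surjection of
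local rings $\pi$, and this produces $\Phi$.

Finally, a minor of $\pi(\Phi)$ of size $j+1$ that involves the last row is a
multiple of a minor of $\phi$ of size $j$. Any other such minor is a linear
combination of minors of $\phi$ of size $j$, by expansion along its last column.
\end{proof}

\begin{lemma}\label{chebotarev}
Let $b\colon H^1(X_n,W)\to A$ be $A$-linear and let $\fc\in\cC$. There is a prime
$\ell$, with $n\ell\in\cN$ and split completely in $F(\mu_p)$, such that $\fc$ is
the class of a prime above $\ell$ and $\ker b$ is the kernel of
$\loc_\ell\colon H^1(X_n,W)\to H^1(\QQ_\ell,W)$.
\end{lemma}

\begin{proof}
Identify $W$ with $A$. Evaluation of cocycles and the Artin map give a
$G_\QQ$-equivariant homomorphism
\[
\rho\colon G_{F(\mu_p)}\to\Hom_A(H^1(X_n,W),W)\times\cC.
\]
We claim that it is surjective. Complex conjugation acts as $-1$ on the first
factor and as $+1$ on the second, so the factors may be treated separately. The
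second projection is onto because $[F(\mu_p):F]$ is prime to $p$.

The image of the first projection is an $A$-submodule, because the scalars by
which $G_\QQ$ acts on $W$ span $A$ over $\ZZ_p$. The common kernel of its elements
lies in $H^1(\Gal(F(\mu_p)/\QQ),W)$. This group vanishes, since complex conjugation
is central and acts as $-1$. As $A$ is self-injective, the first projection is onto.

By Chebotarev's theorem there are infinitely many $\ell$ having a Frobenius
element in $\rho^{-1}(b,\fc)$. For these $\ell$ and $z\in H^1(X_n,W)$, the class
$\loc_\ell z$ is the unramified homomorphism that sends Frobenius to $b(z)$.
\end{proof}

\begin{proposition}\label{prescribe}
Let $\phi$ be a $d\times(d+1)$ matrix of level $n$ and let $k\geq1$. Let $b$ be a
row of length $d+1$ over $\Lambda_n$, and let $c$ be a column of length $d$ with
entries in $\fa_n$. There are a prime $\ell\equiv1\pmod{p^k}$ and a matrix $\Phi$
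of level $n\ell$ of the form \eqref{Phi}, such that the ideal $(\varepsilon)$ is
large and
\[
\pi(\tilde b)\equiv b,\qquad\pi(\tilde c)\equiv c,\qquad\pi(\varepsilon)\equiv0
\pmod J.
\]
\end{proposition}

\begin{proof}
The reduction $\bar\phi$ of $\phi$ modulo $J$ has kernel $H^1(X_n,W)$ and cokernel
$H^2(X_n,W)$. So $b$ defines a linear form on $H^1(X_n,W)$, and by
\eqref{classgroup} the class $\fc$ of $c$ lies in $\cC$. Choose $\ell$ by Lemma
\ref{chebotarev} and $\Phi$ by Lemma \ref{border}.

Since $\ell$ splits completely in $F(\mu_p)$, we have $\ell\equiv1\pmod{p^k}$ and
$P_\ell=1-\Fr_\ell^{-1}\in J$. Also $P_\ell$ divides $\gamma^{p^N}-1$ for large $N$,
and $x$ is nilpotent modulo $p$. Hence any $\varepsilon$ with
$\pi(\varepsilon)\in\Lambda_n^\times P_\ell$ generates a large ideal. Let $b'$ and
$c'$ be the images of $\tilde b$ and $\tilde c$ over $A$. Then $\RG(X_{n\ell},W)$ is
represented by $\left(\begin{smallmatrix}\bar\phi&c'\\0&0\end{smallmatrix}\right)$.

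\emph{The column.} The kernel of $H^2(X_n,W)\to H^2(X_{n\ell},W)$ is generated by
the class of $c'$. By \eqref{kummer} it is also generated by the primes above
$\ell$, and so by $\fc$. Thus $c$ and $c'$ generate the same $A$-module modulo the
columns of $\bar\phi$.

\emph{The row.} As $p^k$ divides $|G_\ell|$, we have
$\Lambda_{n\ell}/(J,x^2)=A[x]/(x^2)$. Put $W'=\TT_{n\ell}/(J,x^2)\TT_{n\ell}$, and
let $\partial\colon H^1(X_{n\ell},W)\to H^2(X_{n\ell},W)$ be the connecting map of
\[
0\to W\xrightarrow{x}W'\to W\to0.
\]
It is computed by lifting a vector, applying $\Phi$ and dividing by $x$. So for
$z\in\ker\bar\phi$ the last coordinate of $\partial z$ is $b'(z)$. Hence $b'(z)=0$
exactly when $\partial z$ comes from $H^2(X_n,W)$. By Proposition
\ref{complexes}(3) this means that $\loc_\ell\partial z=0$, that is, that
$\loc_\ell z$ lifts to $H^1(\QQ_\ell,W')$.

This happens only if $\loc_\ell z=0$. To see it, let $z'$ be a cocycle lifting
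$\loc_\ell z$. It factors through the tame quotient of $G_{\QQ_\ell}$, which acts
on $W'$ through $G_\ell$. Choose a Frobenius $\varphi$ acting trivially on $W'$ and
a generator $\tau$ of tame inertia acting as $1+x$. On $W'$ we have
$\tau^\ell=1+x$ and $1+\tau+\dots+\tau^{\ell-1}=\ell+\binom\ell2x=1$. The relation
$\varphi\tau=\tau^\ell\varphi$ therefore gives
\[
z'(\varphi)+z'(\tau)=z'(\tau)+(1+x)z'(\varphi).
\]
So $xz'(\varphi)=0$, which says that $z(\varphi)=0$.

It follows that $b$ and $b'$ have the same kernel on $\ker\bar\phi$. Since $A$ is
self-injective, they generate the same $A$-module modulo the rows of $\bar\phi$.

Two generators of a cyclic module over a local ring differ by a unit. We may
therefore multiply the last row of $\Phi$ by a unit, and add $x$ times a
combination of the other rows, so that $b'$ becomes $b$ modulo $J$. We then
multiply the last column by a unit, and add a combination of the other columns, so
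that $c'$ becomes $c$ modulo $J$. These operations preserve the form \eqref{Phi}.
\end{proof}

\subsection{The proof of Theorem \ref{intro-main}}\label{sec-proof}

\begin{theorem}\label{main}
Under \eqref{nonsplit} we have $\ES_1(T,\cK)=\ES^b(T,\cK)$.
\end{theorem}

\begin{proof}
Let $\eta$ be an Euler system, with ratios $a_n$. We prove by induction on $i$ that
\begin{equation}\tag{$*_i$}
a_n\cF_n^i\subseteq\Lambda_n\qquad\text{for all }n\in\cN.
\end{equation}
For fixed $n$ and large $i$ this says that $a_n\in\Lambda_n$, so the theorem
follows from Proposition \ref{ratio}(3) and (4). The case $i=0$ is Proposition
\ref{ratio}(1). Assume $(*_i)$. In the first three steps we show that
\begin{equation}\label{almost}
\fa_n\,a_n\cF_n^{i+1}\subseteq\Lambda_n\qquad\text{for all }n\in\cN.
\end{equation}

\emph{Step 1: the choice of the prime.}
Let $\phi$ be a $d\times(d+1)$ matrix of level $n$. We may assume that its maximal
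minors are non-zero-divisors. Indeed, $H_n$ is torsion, so for each $\chi$ the
$\chi$-component of $b\mapsto\det\binom\phi b$ is a non-zero linear map on rows
$b\in\ZZ_p^{d+1}$. The finitely many kernels are nowhere dense. Some basis of
$\ZZ_p^{d+1}$ therefore avoids them all, and we take its members as coordinates on
$\Lambda_n^{d+1}$.

If $i\geq d$, then $\cF_n^{i+1}=\cF_n^i$ and there is nothing to prove. Otherwise
put $j=d-i\geq1$. Let $\theta\in\fa_n$ and let $g$ be a minor of $\phi$ of size
$j-1$, with $g=1$ if $j=1$. We must show that $a_n\theta g\in\Lambda_n$. Permute
rows and columns so that $g$ is the upper left minor, and let $f\in\cF_n^i$ be the
upper left minor of size $j$.

Let $b$ be the $j$-th standard row, and let $c$ be $\theta$ times the $j$-th
standard column. Then
\[
\delta=\det\binom\phi b\in\cF_n^0
\]
is a non-zero-divisor. Fix $k\geq1$, and take $\ell$ and $\Phi$ from Proposition
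\ref{prescribe}.

\emph{Step 2: the first determinant.}
Put $\tilde\delta=\det\binom{\tilde\phi}{\tilde b}$ and $y=a_{n\ell}\tilde\delta$.
We claim that
\begin{equation}\label{congruence}
y\in\Lambda_{n\ell},\qquad\pi(y)\equiv a_n\delta\pmod J.
\end{equation}
We have $\pi(\tilde\delta)-\delta\in J\cF_n^0$ and $\pi(a_{n\ell})=a_n$. So $(*_0)$
gives $\pi(y)\in a_n\delta+J\subseteq\Lambda_n$.

The element $x\tilde\delta$ is a maximal minor of $\Phi$. The determinant of $\Phi$
with the row $(\tilde b,0)$ appended is $\pm\varepsilon\tilde\delta$. Both elements
thus lie in $\cF^0_{n\ell}$, and $(*_0)$ shows that $xy$ and $\varepsilon y$ lie in
$\Lambda_{n\ell}$.

Write $y=\sum_{\sigma\in G_\ell}y_\sigma\sigma$ with $y_\sigma\in Q_n$. The
$y_\sigma$ are congruent modulo $\Lambda_n$ because $xy$ is integral, and their sum
$\pi(y)$ lies in $\Lambda_n$. Hence $|G_\ell|\,y\in\Lambda_{n\ell}$. Lemma
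\ref{glue} with $I=(\varepsilon)$ now gives \eqref{congruence}.

\emph{Step 3: the second determinant.}
Let $h$ be the minor of $\Phi$ formed from the first $j$ rows and columns together
with the last row and column. It has size $(d+1)-i$, so $h\in\cF^i_{n\ell}$. By
$(*_i)$ at the levels $n\ell$ and $n$,
\[
a_{n\ell}h\in\Lambda_{n\ell},\qquad
\pi(a_{n\ell}h)=\pi(\varepsilon)\cdot a_nf\in J.
\]
In the ring $\Lambda_{n\ell}/(J,x^2)=A[x]/(x^2)$ we may therefore write
$a_{n\ell}h=xs$ and $\varepsilon=xt$, with $s,t\in\Lambda_n$. Let $\phi_0$ be the
upper left block of $\phi$ of size $j-1$. Taking the factor $x$ out of the last row
gives, in the same ring,
\[
h=x\det\begin{pmatrix}\phi_0&*&0\\ *&*&\theta\\ 0&1&t\end{pmatrix}=x(tf-\theta g).
\]
Now consider the identity
\[
(a_{n\ell}\tilde\delta)\cdot h=\tilde\delta\cdot(a_{n\ell}h).
\]
All four factors lie in $\Lambda_{n\ell}$, so we may reduce it to $A[x]/(x^2)$ and
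compare coefficients of $x$. By \eqref{congruence} the result is
\[
(a_n\delta)(tf-\theta g)\equiv\delta s\pmod J.
\]
Since $a_nf\in\Lambda_n$, it follows that $a_n\delta\theta g\in\delta\Lambda_n+J$.
The element $a_n\delta\theta g$ does not depend on $k$, and the ideal
$\delta\Lambda_n$ is closed. Letting $k$ grow, we obtain
$a_n\delta\theta g\in\delta\Lambda_n$. Cancelling $\delta$ proves \eqref{almost}.

\emph{Step 4: the removal of $\fa_n$.}
Let $g\in\cF_n^{i+1}$, and let $\chi$ be a character of $G_n$, of conductor
$m\mid n$. By Lemma \ref{border} and Proposition \ref{ratio}(3), the image of $a_ng$
in $Q_m$ lies in $a_m\cF_m^{i+1}$. By \eqref{almost} at level $m$, it becomes
integral on multiplication by $\prod_{q\mid m}(\sigma_q-1)$. The character $\chi$
sends this product to a non-zero element of $\cO_\chi$, so the $\chi$-component of
$a_ng$ lies in $\Lambda_\chi[1/p]$. This holds for every $\chi$, and hence
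$a_ng\in\Lambda_n[1/p]$. As $\fa_n$ is large, \eqref{almost} and Lemma \ref{glue}
give $a_ng\in\Lambda_n$. This proves $(*_{i+1})$.
\end{proof}

\subsection{Cyclotomic units}\label{sec-cyc}
We now assume only that $p$ does not split completely in $L$, so that $S$ is
otherwise arbitrary. For $E\in\Omega(\cK/\QQ)$ let $m$ be the least common multiple
of $p$ and the conductor of $LE$, and put
\[
\eta^\cyc_E=N_{\QQ(\mu_m)/LE}(1-e^{2\pi i/m})\otimes1
\in(\cO_{LE,S(E)}^\times)^\psi=H^1(\cO_{E,S(E)},T).
\]
The norm relations for cyclotomic numbers say that $\eta^\cyc$ is an Euler system.

The module $(\cO_L^\times)^\psi$ is free of rank one over $\cR$. The Gras
conjecture, proved by Mazur and Wiles (\cite[Thm.~1.10.1]{MW}; see also
\cite[\S3.2]{Ru2}), states that
\begin{equation}\label{gras}
[(\cO_L^\times)^\psi:\cR\,\eta^\cyc_\QQ]=|\Cl(L)^\psi|.
\end{equation}
It is usually stated with the conductor of $L$ in place of $m$. This changes
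$\eta^\cyc_\QQ$ at most by the unit $1-\psi(\Fr_p)^{-1}$.

\begin{corollary}\label{cyclotomic}
The $\cR[[\Gal(\cK/\QQ)]]$-module $\ES_1(T,\cK)$ is free of rank one, with basis
$\eta^\cyc$.
\end{corollary}

\begin{proof}
Keep $\cK$ fixed, and replace $S$ by the set consisting of $\infty$, $p$ and the
primes ramified in $L$. Euler factors are non-zero-divisors, so by Proposition
\ref{complexes}(3) this does not change the modules
$U_E=H^1(\cO_{\QQ,S(E)},\TT_E)$. Hence it does not change $\ES_1(T,\cK)$.

Now \eqref{nonsplit} holds. By Theorem \ref{main} and Proposition \ref{ratio}(4),
the module is free on $\beta$. Write $\eta^\cyc=a\beta$. By \eqref{nonsplit} and
Kummer theory, $H^1(X_1,T)=(\cO_L^\times)^\psi$ and $H^2(X_1,T)=\Cl(L)^\psi$. So
$\cR\beta_\QQ$ has index $|\Cl(L)^\psi|$ in $(\cO_L^\times)^\psi$, by \eqref{basic}
and Lemma \ref{linear}(2). Comparison with \eqref{gras} shows that the augmentation
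of $a$ is a unit. Since $\cR[[\Gal(\cK/\QQ)]]$ is local, $a$ is a unit.
\end{proof}

\begin{remark}\label{necessary}
Suppose that $S$ contains a prime other than $p$ that splits completely in $L$.
Then $H^1(X_1,T)=(\cO_{L,S}^\times)^\psi$ has rank at least two. Hence
$w(\phi_\QQ)=0$, and every basic system vanishes at $\QQ$. But
$\eta^\cyc_\QQ\neq0$, since Dirichlet $L$-functions do not vanish at $1$. So
$\eta^\cyc$ is not basic. Given the hypothesis at $p$, Theorem \ref{main} thus
covers every set $S$ for which its conclusion is true. Compare the product of Euler
factors in \cite[Thm.~1.1]{SK}.
\end{remark}

\appendix
\section{Standard facts on cohomology complexes}

Let $(T,\cK)$ be admissible, let $E\in\Omega(\cK'/K)$, and let
$\Sigma\supseteq S(E)$ be finite. Put $C=\RG(\cO_{K,\Sigma},\TT_E)$. For a finitely
generated $\Lambda_E$-module $M$ put $\TT_M=\TT_E\otimes_{\Lambda_E}M$.

\begin{proposition}\label{complexes}\leavevmode
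\begin{enumerate}
\item The complex $C$ is perfect, and
$C\otimes^{\mathsf L}_{\Lambda_E}M\cong\RG(\cO_{K,\Sigma},\TT_M)$. This isomorphism
is natural in $\Sigma$ and $M$ and respects connecting maps. If $M=\cR[\cG_F]$ with
$F\subseteq E_k$, then the right side is $\RG(\cO_{F,\Sigma},T)$, and projections of
group rings induce corestriction.
\item For some $d$, the complex $C$ is represented by
$\Lambda_E^{d+r}\to\Lambda_E^d$ in degrees one and two.
\item For $v\notin\Sigma$ there is an exact triangle
\[
\RG(\cO_{K,\Sigma},\TT_M)\to\RG(\cO_{K,\Sigma\cup\{v\}},\TT_M)\to
\bigl[\TT_M(-1)\xrightarrow{1-\Fr_v}\TT_M(-1)\bigr],
\]
whose last term lies in degrees one and two. Its second cohomology group is
$H^2(K_v,\TT_M)$, and the induced map to this group is localisation.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is perfectness and base change for Galois cohomology
(\cite[Prop.~1.6.5]{FK}, \cite[Ch.~4]{Ne}), together with Shapiro's lemma. Part (3)
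is the localisation sequence of \'etale cohomology, combined with the computation of
the cohomology of inertia in an unramified module \cite[Ch.~II, \S\S1--2]{Mi}.

For (2), note that the maximal ideals of $\Lambda_E$ correspond to the maximal
ideals $\fm$ of $\cR$, and that the residual representations are the modules
$T/\fm T$. Admissibility gives $H^0(K,T/pT)=0$. Since $\cR/\fm$ embeds in $\cR/p$,
we get $H^0(K,T/\fm T)=0$. As $p$ is odd, there is no cohomology above degree two.
By (1), the minimal representative of $C$ over each local factor of $\Lambda_E$
therefore lies in degrees one and two. Its two ranks differ by $r$, by Tate's global
Euler characteristic formula \cite[Ch.~I, Thm.~5.1]{Mi}. Adding identity blocks
makes $d$ the same on all factors.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} D.~Bullach and D.~Burns, \emph{On Euler systems and
Nekov\'a\v r--Selmer complexes}, arXiv:2509.13894.

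\bibitem{BBDS} D.~Bullach, D.~Burns, A.~Daoud and S.~Seo, \emph{Dirichlet
$L$-series at $s=0$ and the scarcity of Euler systems}, arXiv:2111.14689.

\bibitem{BDS} D.~Burns, A.~Daoud and S.~Seo, \emph{On a conjecture of Coleman
concerning Euler systems}, arXiv:2104.09724.

\bibitem{BG} D.~Burns and C.~Greither, \emph{On the equivariant Tamagawa number
conjecture for Tate motives}, Invent. Math. \textbf{153} (2003), 303--359.

\bibitem{BS} D.~Burns and T.~Sano, \emph{On the theory of higher rank Euler,
Kolyvagin and Stark systems}, Int. Math. Res. Not. (2021); arXiv:1612.06187.

\bibitem{Da} A.~Daoud, \emph{On the structure of the module of Euler systems for a
$p$-adic representation}, New York J. Math. \textbf{28} (2022), 993--1041;
arXiv:2010.16370.

\bibitem{FK} T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on $p$-adic
zeta functions in non-commutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser.~2
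\textbf{219} (2006), 1--85.

\bibitem{Gr} C.~Greither, \emph{Class groups of abelian fields, and the main
conjecture}, Ann. Inst. Fourier \textbf{42} (1992), 449--499.

\bibitem{Iw} K.~Iwasawa, \emph{On $\ZZ_l$-extensions of algebraic number fields},
Ann. of Math. \textbf{98} (1973), 246--326.

\bibitem{Ko} V.~A.~Kolyvagin, \emph{Euler systems}, The Grothendieck Festschrift
II, Birkh\"auser, 1990, 435--483.

\bibitem{Ku} M.~Kurihara, \emph{Refined Iwasawa theory and Kolyvagin systems of
Gauss sum type}, Proc. London Math. Soc. \textbf{104} (2012), 728--769.

\bibitem{MW} B.~Mazur and A.~Wiles, \emph{Class fields of abelian extensions of
$\QQ$}, Invent. Math. \textbf{76} (1984), 179--330.

\bibitem{Mi} J.~S.~Milne, \emph{Arithmetic duality theorems}, second edition,
BookSurge, 2006.

\bibitem{Ne} J.~Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque \textbf{310}
(2006).

\bibitem{Oh} T.~Ohshita, \emph{The Euler system of cyclotomic units and higher
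Fitting ideals}, arXiv:0912.4854.

\bibitem{Ru1} K.~Rubin, \emph{Global units and ideal class groups}, Invent. Math.
\textbf{89} (1987), 511--526.

\bibitem{Ru2} K.~Rubin, \emph{Euler systems}, Ann. of Math. Stud. \textbf{147},
Princeton Univ. Press, 2000.

\bibitem{Sa1} R.~Sakamoto, \emph{A higher rank Euler system for the multiplicative
group over a totally real field}, arXiv:2002.04871.

\bibitem{Sa2} R.~Sakamoto, \emph{Notes on the module of Euler systems},
arXiv:2004.01844.

\bibitem{SK} R.~Sakamoto and M.~Kurihara, \emph{Rigidity of Euler systems},
arXiv:2612.45767.

\bibitem{Th} F.~Thaine, \emph{On the ideal class groups of real abelian number
fields}, Ann. of Math. \textbf{128} (1988), 1--18.

\bibitem{Xu} R.~Xu, \emph{Higher-rank Euler system arguments without big-image
hypotheses}, arXiv:2612.43967.

\end{thebibliography}

\end{document}
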